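\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Sp{{\bf S}^{n-1}}
\def\e{{\varepsilon}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\p{\partial}
\def\cP{{\mathcal P}}
\def\pf{\par\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\par\vskip8pt}
\def\step#1{\par\vskip6pt\noindent{\bf #1}\par}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\title{The limit of the lifespan for semilinear wave equations
without derivative loss\\ in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takamura and Wakasa studied an integral equation which is the semilinear wave equation
in three space dimensions, and a wave equation with additional integral terms in higher dimensions.
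They found its critical exponent and the order of the lifespan,
with an upper bound for special radial data.
We determine the exact asymptotic constant of the lifespan
for all nontrivial data of compact support, in all dimensions $n\ge3$
and for all powers up to and including the critical one.
In the critical case, $\e^{p(p-1)}$ times the logarithm of the lifespan
converges to the blow-up time of a nonlocal equation on the unit sphere,
which is explicit for radial data.
This includes $u_{tt}-\Delta u=|u|^{1+\sqrt2}$ in three space dimensions.
\par
We also prove blow-up for data of any size,
and a necessary and sufficient condition for small data global existence
when the critical power is multiplied by a monotone function.
\end{abstract}

\section{Introduction}
The general theory for nonlinear wave equations with small data provides lower bounds of the lifespan.
Their optimality is tested on model problems such as
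\begin{equation}
\label{model}
\left\{
\begin{array}{l}
u_{tt}-\Delta u=|u|^p\quad\mbox{in}\quad\R^n\times[0,\infty),\\
u(x,0)=\e f(x),\ u_t(x,0)=\e g(x),
\end{array}
\right.
\end{equation}
where $f,g$ have compact support and $\e>0$ is small.
Let $\wt T(\e)$ be the lifespan of (\ref{model}).
For $n=3$, John \cite{J79} found the critical exponent $1+\sqrt2$,
and Schaeffer \cite{Sc85} proved blow-up at this exponent.
Lindblad \cite{L90} showed that $\e^{p(p-1)/(1+2p-p^2)}\wt T(\e)$
has a positive limit if $1<p<1+\sqrt2$.
His proof rests on a rescaling which is not available at the critical exponent.
There, Zhou \cite{Z92} obtained
\begin{equation}
\label{twosided}
\exp\left(c\e^{-p(p-1)}\right)\le\wt T(\e)\le\exp\left(C\e^{-p(p-1)}\right).
\end{equation}
In the critical case $(n,p)=(4,2)$, the same lower bound is due to Li and Zhou \cite{LZ95},
and the upper bound for non-negative data to Takamura and Wakasa \cite{TW11}.
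See Takamura \cite{T25} for a recent account.
To our knowledge, the gap between $c$ and $C$ in (\ref{twosided}) has not been closed in any dimension.
\par
For $n\ge4$, the solution formula of the wave equation loses derivatives.
Starting from an identity of Agemi and Takamura,
Takamura and Wakasa \cite{TW} dropped the term responsible for this loss.
The resulting integral equation, (\ref{IE}) below, is (\ref{model}) for $n=3$,
and is (\ref{model}) with additional integral terms for $n\ge4$.
Its critical exponent $p_1(n)$ satisfies $p_1(4)<2$,
so that it gives an equation in four space dimensions which contains $u^2$ and still has global solutions.
For $1<p\le p_1(n)$, they obtained lower bounds of the lifespan,
and upper bounds of the same order when $f\equiv0$
and $g$ is radial and positive near the outer boundary of its support.
\par
A finer question was raised by Chen and Reissig \cite{CR},
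who multiplied the critical power in (\ref{model}) by an increasing function $\mu(|u|)$.
For $n=3$, Wang and Zhang \cite{WZ} identified the threshold as
the convergence of $\int_0^1\mu(z)^pz^{-1}dz$.
Their blow-up theorem assumes that $z\mu'(z)/\mu(z)\to0$ as $z\to0$,
that $f\equiv0$, and that $g$ is radial and non-negative.
Their upper and lower estimates differ by an arbitrarily small power of $\e$.
The following table summarizes these results for (\ref{IE}).
\begin{center}
\small
\begin{tabular}{|c||c|c|c|}
\hline
& $1<p<p_1(n)$ & $p=p_1(n)$ & $|u|^{p_1(n)}\mu(|u|)$\\
\hline\hline
$n=3$ & limit \cite{L90} & order \cite{Z92} &
\begin{tabular}{c}order with a loss,\\ special $\mu$ and data \cite{WZ}\end{tabular}\\
\hline
$n\ge4$ &
\begin{tabular}{c}order,\\ special data \cite{TW}\end{tabular} &
\begin{tabular}{c}order,\\ special data \cite{TW}\end{tabular} & \\
\hline
\end{tabular}
\end{center}
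\par
In this paper, we prove that the limit exists in the first two columns,
and obtain the order without loss in the third one,
for all $n\ge3$ and all nontrivial data of compact support.
The main result is the limit in the critical case.
For quasilinear equations, John \cite{J87} and H\"ormander \cite{H87}
related the lifespan to the radiation field of the data, with the slow time $\e\log t$.
In our problem the slow time is $\e^{p(p-1)}\log(t-|x|)$,
and the reduced equation couples all directions.
We show that the solution follows the reduced equation until the latter blows up,
and that this blow-up is complete, so that the solution cannot live significantly longer.
\par
The paper is arranged as follows.
Section 2 contains the statements.
Local solutions, the linear part and the integral operator are studied in sections 3, 4 and 5.
Section 6 gives two estimates for the critical exponent.
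The critical and subcritical limits are proved in sections 7 and 8,
and the remaining theorems in section 9.

\section{Main results}
Let $n\ge3$, let $\omega_n$ be the area of the unit sphere $\Sp$, and put
\[
m=n-2,\qquad c_n=\frac{1}{(n-2)\omega_n},\qquad q=(n-2)p-(n-1).
\]
The equation of \cite{TW} is
\begin{equation}
\label{IE}
u=\e V+N(F(u)),
\end{equation}
where
\begin{align}
V(x,t)&=\frac1{\omega_n}\int_{|\omega|=1}
\left(\frac{t\omega\cdot\nabla f}{m}+f+tg\right)(x+t\omega)dS_\omega,\label{V}\\
N(G)(x,t)&=c_n\int_0^t(t-\tau)d\tau\int_{|\omega|=1}G(x+(t-\tau)\omega,\tau)dS_\omega.\label{N}
\end{align}
By Theorem 2.1 in \cite{TW}, if $f\in C^3$, $g\in C^2$ and $G\in C^2$,
then $u=\e V+N(G)$ solves
\begin{equation}
\label{IVP}
u_{tt}-\Delta u=G-(n-3)c_nH,\qquad u(x,0)=\e f(x),\quad u_t(x,0)=\e g(x),
\end{equation}
where
\begin{align*}
H(x,t)={}&\int_0^td\tau\int_{|\omega|=1}(\p_tG)(x+(t-\tau)\omega,\tau)dS_\omega\\
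&+\int_{|\omega|=1}\{G(\cdot,0)+\e\Delta f+\e m\,\omega\cdot\nabla g\}(x+t\omega)dS_\omega.
\end{align*}
\par
We always assume that $F$ is locally Lipschitz continuous with $F(0)=0$, and that
\begin{equation}
\label{data}
\left\{
\begin{array}{l}
\mbox{$f\in C^1(\R^n)$ and $g\in C(\R^n)$ vanish for $|x|\ge k$, where $k>0$,}\\
\mbox{and $(f,g)\not\equiv(0,0)$.}
\end{array}
\right.
\end{equation}
The lifespan $\wh T(\e)$ is the supremum of $T$ such that (\ref{IE})
has a continuous solution in $\R^n\times[0,T)$.
Under the regularity assumptions of \cite{TW},
it equals the lifespan of $C^1$ or classical solutions considered there;
see Proposition \ref{prop:local}.
The critical exponent $p_1(n)$ is the positive root of
\[
\zeta=\zeta(p,n)\equiv2\left(1+(n-1)p-(n-2)p^2\right)=0.
\]
We shall often use
\begin{equation}
\label{exponents}
mp=m+1+q,\qquad \zeta/2=1-pq=2-(m+q)(p-1).
\end{equation}
\par
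The data enter the limits only through the function
\begin{equation}
\label{A0}
A_0(\theta)=\int_\R|V_\infty(\rho,\theta)|^pd\rho,\qquad
V_\infty(\rho,\theta)=\frac1{\omega_n}\int_{y\cdot\theta=\rho}
\left(g-\frac{\theta\cdot\nabla f}{m}\right)dS_y,
\end{equation}
on $\Sp$. It is continuous and $A_0\not\equiv0$ by Lemma \ref{lem:V}.
For $p=p_1(n)$, so that $q=1/p$, consider the ordinary differential equation in $C(\Sp)$,
\begin{equation}
\label{ODE}
\p_\sigma A=|KA|^p,\quad A(0)=A_0,\qquad
KB(\theta)=c_n\int_{\Sp}\frac{B(\phi)\,dS_\phi}{(1-\theta\cdot\phi)^{1-q}}.
\end{equation}
Let $[0,S_*)$ be its maximal interval of existence.

\begin{thm}
\label{thm:crit}
Let $n\ge3$, $p=p_1(n)$ and $F(z)=|z|^p$. Assume (\ref{data}). Then $0<S_*<\infty$ and
\[
\lim_{\e\to+0}\e^{p(p-1)}\log\wh T(\e)=S_*.
\]
Moreover, with $\kappa=K1=c_n\omega_{n-1}2^{q+n-3}{\rm B}\left(q+\frac{n-3}2,\frac{n-1}2\right)$,
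where ${\rm B}$ is the beta function,
\begin{equation}
\label{Sbounds}
\left(\max A_0\right)^{1-p}\le(p-1)\kappa^pS_*\le
\left(\frac1{\omega_n}\int_{\Sp}A_0\,dS\right)^{1-p}.
\end{equation}
For radial data, both inequalities are equalities.
\end{thm}

\begin{rem}
For (\ref{model}) with $n=3$, $p=1+\sqrt2$ and radial data, the theorem reads
\[
\lim_{\e\to+0}\e^{2+\sqrt2}\log\wt T(\e)=\frac1{\sqrt2}\left(\frac4p\right)^p
\left(\int_\R\Big|\rho f(|\rho|)+\int_{|\rho|}^\infty\lambda g(\lambda)d\lambda\Big|^pd\rho\right)^{-\sqrt2}.
\]
\end{rem}

For the subcritical case, let $\Gamma=\{(x,t):|x|<t\}$, and define in $\Gamma$
\begin{equation}
\label{P}
\begin{array}{c}
\displaystyle\cP[B](x,t)=\int_{\Sp}P(x,t,\phi)B(\phi)dS_\phi,\\[10pt]
\displaystyle P(x,t,\phi)=c_n\frac{2^{q+n-3}(t-x\cdot\phi)^{q+n-4}}{(t^2-|x|^2)^q\,|t\phi-x|^{2(n-3)}}.
\end{array}
\end{equation}
The kernel $P$ is positive, continuous, and homogeneous of degree $-m-q$ in $(x,t)$.
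The sequence $v_0=0$, $v_{j+1}=\cP[A_0]+N(v_j^p)$, extended by zero outside $\Gamma$,
increases to the minimal solution $v:\Gamma\to[0,\infty]$ of
\begin{equation}
\label{limit}
v=\cP[A_0]+N(v^p).
\end{equation}
Let $T_*$ be the supremum of $T$ such that $v$ is locally bounded in $\Gamma\cap\{t<T\}$.

\begin{thm}
\label{thm:sub}
Let $n\ge3$, $1<p<p_1(n)$ and $F(z)=|z|^p$. Assume (\ref{data}). Then $0<T_*<\infty$ and
\[
\lim_{\e\to+0}\e^{2p(p-1)/\zeta(p,n)}\wh T(\e)=T_*.
\]
\end{thm}
For $n=3$ the existence of this limit is Lindblad's theorem \cite{L90},
and we follow his idea of rescaling.
\par
Next, let $\mu:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, let $p=p_1(n)$, and put
\[
\Phi(T)=\int_{1/T}^1\frac{\mu(z)^p}{z}dz\qquad(1\le T\le\infty).
\]

\begin{thm}
\label{thm:dini}
Let $n\ge3$, $p=p_1(n)$, and let $F(z)=|z|^p\mu(|z|)$ be locally Lipschitz continuous.
Assume (\ref{data}). Then there are positive constants $\e_0,c,C$ such that, for $0<\e\le\e_0$,
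\[
\begin{array}{ll}
\wh T(\e)=\infty & \mbox{if}\ \Phi(\infty)<\infty,\\
c\e^{-p(p-1)}\le\Phi(\wh T(\e))\le C\e^{-p(p-1)} & \mbox{if}\ \Phi(\infty)=\infty.
\end{array}
\]
The global existence and the lower bound only require $|F(z)|\le|z|^p\mu(|z|)$ for $|z|\le1$.
\end{thm}

Finally, the blow-up does not need any smallness.

\begin{thm}
\label{thm:all}
Let $n\ge3$ and assume (\ref{data}). Let $F(z)=|z|^p$ with $1<p\le p_1(n)$,
or let $F(z)=|z|^{p_1(n)}\mu(|z|)$ be as in Theorem \ref{thm:dini} with $\Phi(\infty)=\infty$.
Then $\wh T(\e)<\infty$ for every $\e>0$.
\end{thm}
For $n=3$ and pure powers, this goes back to \cite{J79,Sc85}.

\begin{rem}
The lower bounds in \cite{TW} are stated for $|F(z)|\le M|z|^p$.
For such $F$, the lower limits of the quantities in Theorems \ref{thm:crit} and \ref{thm:sub}
are at least $M^{-p}S_*$ and $M^{-2p/\zeta}T_*$, and these values are attained by $F(z)=M|z|^p$.
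Indeed, by Lemma \ref{lem:comp}, $M^{1/(p-1)}|u|$ is dominated by the solution of
$w=M^{1/(p-1)}\e|V|+N(w^p)$, and the proofs of both theorems apply without change to $|V|$ in place of $V$.
The global existence for supercritical powers in \cite{TW} is the case of Theorem \ref{thm:dini}
in which $\mu$ is a constant times a positive power.
\end{rem}

\begin{rem}
For $n=3$, the global existence part of Theorem \ref{thm:dini} is due to Wang and Zhang \cite{WZ}.
They measure the lifespan by $\int_{1/T}^1\mu(\e z)^pz^{-1}dz$, which is $\Phi(T)+O(|\log\e|)$.
Thus Theorem \ref{thm:dini} removes their loss,
together with their additional conditions on $\mu$ and on the data.
\end{rem}

\begin{rem}
For $n\ge4$, our theorems concern (\ref{IE}) and not (\ref{model}).
The proofs use the positivity of $N$,
and we do not obtain the critical limit for (\ref{model}) with $n\ne3$.
\end{rem}

\section{Local solutions and comparison}
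If $|G(y,\tau)|\le\varphi(\tau)$ on the backward light cone of $(x,t)$, then
\begin{equation}
\label{volterra}
|N(G)(x,t)|\le\frac1m\int_0^t(t-\tau)\varphi(\tau)d\tau,
\end{equation}
with equality when $G=\varphi$ on that cone.

\begin{prop}
\label{prop:local}
{\rm(i)} We have $\wh T(\e)>0$. The continuous solution of (\ref{IE}) is unique,
vanishes for $|x|\ge t+k$, and is unbounded if $\wh T(\e)<\infty$.
\par\noindent
{\rm(ii)} If $F\in C^j$, $f\in C^{j+1}$ and $g\in C^j$ with $j=1$ or $2$,
then $u\in C^j(\R^n\times[0,\wh T(\e)))$.
\par\noindent
{\rm(iii)} In the case $j=2$, every $C^2$ solution of (\ref{IVP}) with $G=F(u)$ solves (\ref{IE}),
and hence is unique.
\end{prop}
Part (iii) answers the question in Remark 2.1 of \cite{TW}.
\pf
Replace $F$ by a globally Lipschitz function which agrees with it on $[-M,M]$.
By (\ref{volterra}), Picard's iteration converges on every time strip, and it preserves the support condition.
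Gronwall's inequality in backward cones gives uniqueness. Letting $M\to\infty$, we get (i).
\par
The difference quotients of $u$ in $x_i$ solve linear equations $w_h=\e V_h+N(a_hw_h)$,
where $V_h\to\p_{x_i}V$ and $a_h\to F'(u)$ uniformly on compact time intervals.
They converge uniformly by Gronwall's inequality.
For $j=2$ we repeat this argument with $\p_{x_i}u$.
Since the derivatives of $N(G)$ of order at most $j$ involve only
$x$-derivatives of $G$ of order at most $j$, (ii) follows.
In (iii), $u$ and $\e V+N(F(u))$ solve the linear wave equation
with the same right-hand side and the same data. Hence they coincide.
\qed

\noindent{\bf Notation.}
From now on, unless otherwise stated, we shift the time so that the data are given at $t=k+1$,
and extend $u$ and $V$ by zero to $t<k+1$. We write
\[
r=|x|,\qquad s=t-r,\qquad b=2k+1,\qquad T=\wh T(\e)+k+1.
\]
Then $u=0$ for $s<1$, $V=0$ unless $1\le s\le b$, and $u-\e V$ is continuous for $t<T$.
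All functions below are Borel and are extended by zero outside $\Gamma=\{s>0\}$, so that
\begin{equation}
\label{retarded}
N(G)(x,t)=c_n\int_{\R^n}\frac{G(y,t-|x-y|)}{|x-y|^m}dy.
\end{equation}
By the triangle inequality, the points $(y,\tau)\in\Gamma$ which contribute to (\ref{retarded}) satisfy
\begin{equation}
\label{past}
\tau-|y|\le s,\qquad s/2\le\tau\le t.
\end{equation}
We denote by $\chi_E$ the characteristic function of $E$,
and by $c,C$ positive constants independent of $\e$.

\begin{lem}
\label{lem:comp}
Let $E\subset\Gamma$ be bounded and $h:E\to\R$.
Let $w_1:E\to[0,\infty)$ be bounded and $w_2:E\to[0,\infty]$. If
\[
w_1\le h+N(w_1^p\chi_E),\qquad w_2\ge h+N(w_2^p\chi_E)\qquad\mbox{in}\ E,
\]
then $w_1\le w_2$ in $E$.
\end{lem}
\pf
The bounded function $w=(w_1-w_2)_+\chi_E$ satisfies $w\le CN(w)$.
By (\ref{volterra}), $w\le(Ct^2)^j\sup w/(2j)!$ for every $j$.
\qed

\begin{lem}
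\label{lem:cone}
Let $Q_l=\{3l\le t\le4l,\ r\le4l-t\}$ for $l>0$.
If $w\ge0$ is bounded and $w\ge M+\nu N(w^p\chi_{Q_l})$ in $Q_l$ with constants $M,\nu\ge0$,
then $\nu M^{p-1}l^2\le C$, where $C$ depends only on $n$ and $p$.
\end{lem}
\pf
We may assume that $M>0$ and, multiplying $w$ by $\nu^{1/(p-1)}$, that $\nu=1$.
The solution of $y''=y^p/m$, $y(3l)=M$, $y'(3l)=0$ blows up at $t=3l+CM^{-(p-1)/2}$.
Before this time it satisfies $y=M+N(y^p\chi_{Q_l})$ in $Q_l$, so that $y\le w$ by Lemma \ref{lem:comp}.
Hence the blow-up time exceeds $4l$.
\qed
We note that $2l\le s\le t\le4l$ in $Q_l$.

\section{Asymptotic form of the linear part}
\begin{lem}
\label{lem:V}
Assume (\ref{data}). Then $|V|\le Ct^{-m}\chi_{\{1\le s\le b\}}$, and
\[
(\lambda+\beta)^mV(\lambda\phi,\lambda+\beta)\to V_\infty(k+1-\beta,\phi)\qquad(\lambda\to\infty)
\]
uniformly for $1\le\beta\le b$ and $\phi\in\Sp$.
The function $V_\infty$ is continuous, vanishes for $|\rho|\ge k$, and is not identically zero.
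\end{lem}
\pf
We use the original time. On bounded time intervals $V$ is bounded.
Let $t$ be large and $x=(t+\rho)\theta$ with $|\rho|\le k$.
The points $y=x+t\omega$ with $|y|\le k$ lie on the graph
\[
y=y'+\left(\rho+t-\sqrt{t^2-|y'|^2}\right)\theta,\qquad y'\perp\theta,\quad|y'|\le k.
\]
On this graph, $y=y'+\rho\theta+O(t^{-1})$, $\omega=-\theta+O(t^{-1})$
and $dS_\omega=t^{1-n}(1+O(t^{-2}))dy'$.
Since $\nabla f$ and $g$ are uniformly continuous,
(\ref{V}) gives $t^mV(x,t)\to V_\infty(\rho,\theta)$ uniformly.
This proves the first two assertions.
\par
The continuity and the support of $V_\infty$ are clear from (\ref{A0}).
If ${\mathcal R}$ denotes the Radon transform,
the even and odd parts of $\omega_nV_\infty$ under $(\rho,\theta)\mapsto(-\rho,-\theta)$
are ${\mathcal R}g$ and $-\p_\rho{\mathcal R}f/m$.
Hence $V_\infty\equiv0$ would imply ${\mathcal R}f={\mathcal R}g=0$, that is, $f=g=0$.
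\qed

\section{Estimates of the integral operator}
The first lemma is a variant of the basic estimates in \cite{J79,TW}.

\begin{lem}
\label{lem:basic}
Let $\ell>0$ and $\psi\ge0$. Then
\[
N\left(t^{-m-1-\ell}\psi(s)\right)\le C_{n,\ell}\,t^{-m}s^{-\ell}\int_0^s\psi(\beta)d\beta
\qquad\mbox{in}\ \Gamma.
\]
\end{lem}
\pf
Let $r>0$. John's identity for spherical means (\cite{J55}; see Lemma 6.2 in \cite{TW}) states that
\[
\int_{|\omega|=1}\varphi(|x+\rho\omega|)dS_\omega
=\frac{2^{3-n}\omega_{n-1}}{(r\rho)^m}\int_{|\rho-r|}^{\rho+r}\lambda\varphi(\lambda)h^{(m-1)/2}d\lambda,
\]
where $h=\{\lambda^2-(\rho-r)^2\}\{(\rho+r)^2-\lambda^2\}$.
By Heron's formula, $\sqrt h$ is four times the area of the triangle with sides $\lambda,\rho,r$.
Thus $\sqrt h\le2\rho\min(\lambda,r)$.
We take $\rho=t-\tau$ and change variables by $\alpha=\tau+\lambda$, $\beta=\tau-\lambda$.
Since $\lambda\le\tau$ and $\alpha/2\le\tau\le\alpha$, the left-hand side in the lemma is at most
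\[
Cr^{-m}\int_0^s\psi(\beta)d\beta\int_s^{t+r}\min(\alpha,r)^{m-1}\alpha^{-m-\ell}d\alpha.
\]
If $r\ge t/2$, we bound the $\alpha$-integral by $s^{-\ell}/\ell$.
If $r\le t/2$, we bound it by $2r^ms^{-m-\ell}$ and use $s\ge t/2$.
For $r=0$, the estimate follows directly from (\ref{N}), where $\beta=2\tau-t$ and $\tau\ge t/2$.
\qed

The next lemma describes $N$ far behind the support of the source.

\begin{lem}
\label{lem:far}
Let $G\ge0$ vanish outside $\{0<s\le a\}$, and let $(x,t)$ satisfy $s\ge2a$. Then
\[
N(t^{-mp}G)(x,t)=\exp\left(O(a/s)\right)
\int_{\Sp}P(x,t,\phi)dS_\phi\int_0^aG(\lambda\phi,\lambda+\beta)d\beta,
\]
where the implied constant depends only on $n$ and $p$,
and $\lambda=\lambda(\beta,\phi)$ is determined by $\lambda+|x-\lambda\phi|=t-\beta$.
We have $\lambda\ge s/4$, and, for $0<\xi_0\le1$,
\begin{equation}
\label{near}
\lambda+\beta\le s/\xi_0\qquad\mbox{if}\quad x\cdot\phi\le(1-\xi_0)r.
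\end{equation}
\end{lem}
\pf
In (\ref{retarded}), put $y=\lambda\phi$, $\rho=|x-y|$ and $\beta=t-\lambda-\rho$.
Except for at most one $\phi$, $\beta$ decreases strictly from $s$ to $-\infty$
as $\lambda$ runs over $[0,\infty)$.
With $t'=t-\beta$ and $D=t'-x\cdot\phi$, we have
\[
\lambda=\frac{t'^2-r^2}{2D},\qquad\rho=\frac{|t'\phi-x|^2}{2D},\qquad
\frac{\p\beta}{\p\lambda}=-\frac D\rho,\qquad
P(x,t',\phi)=\frac{c_n}{\lambda^q\rho^{m-1}D}.
\]
Since $dy=\lambda^{m+1}d\lambda dS_\phi$ and $m+1-mp=-q$, it follows that
\[
N(t^{-mp}G)(x,t)=\int_{\Sp}dS_\phi\int_0^aP(x,t-\beta,\phi)
\left(\frac{\lambda}{\lambda+\beta}\right)^{mp}G(\lambda\phi,\lambda+\beta)d\beta.
\]
From $D\le t'+r$ we get $\lambda\ge(s-\beta)/2\ge s/4$,
so that $\lambda/(\lambda+\beta)=\exp(O(a/s))$.
Each of $t-r$, $t+r$, $t-x\cdot\phi$ and $|t\phi-x|$ is at least $s$,
and changes by at most $a\le s/2$ when $t$ is replaced by $t'$.
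Hence $P(x,t',\phi)=\exp(O(a/s))P(x,t,\phi)$, and the formula follows.
In the situation of (\ref{near}) we have $D\ge\xi_0t'$, and so $\lambda\le(s-\beta)/\xi_0$.
\qed

Taking $G=t^{mp}|V|^p$ and $a=b$, we obtain from Lemma \ref{lem:V} that, for every $p>1$,
\begin{equation}
\label{first}
\frac{N(|V|^p)-\cP[A_0]}{\cP[1]}\to0\qquad\mbox{uniformly as}\ s\to\infty.
\end{equation}
\par
When $p=p_1(n)$, we put $\Lambda=t^{-m}s^{-q}$.
Then (\ref{exponents}) and Lemma \ref{lem:basic} with $\ell=q$ give
\begin{equation}
\label{basic}
\Lambda^p=t^{-mp}s^{-1},\qquad N(t^{-mp}\psi(s))\le C\Lambda\int_0^s\psi(\beta)d\beta.
\end{equation}

\begin{lem}
\label{lem:P}
Let $p=p_1(n)$. Then $P\ge c\Lambda$ and $\cP[1]\le C\Lambda$ in $\Gamma$,
with constants depending only on $n$. With $\theta=x/r$, we have
\begin{equation}
\label{e1}
e_1(R)\equiv\sup_{0<s\le4t/R}\int_{\Sp}
\left|\frac{P}{\Lambda}-c_n(1-\theta\cdot\phi)^{q-1}\right|dS_\phi\to0\qquad(R\to\infty).
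\end{equation}
There is a bounded non-increasing function $e_0(s)$, tending to $0$ as $s\to\infty$, such that
\begin{equation}
\label{e0}
|N(|V|^p)-\cP[A_0]|\le e_0(s)\Lambda\qquad\mbox{for}\ s\ge1.
\end{equation}
\end{lem}
\pf
With $D=t-x\cdot\phi$ and $\rho=|t\phi-x|^2/(2D)$, we have
\[
\frac P\Lambda=c_n\left(\frac{2t}{t+r}\right)^q\left(\frac Dt\right)^{q-1}\left(\frac t\rho\right)^{m-1}.
\]
The lower bound follows from $0<q<1$, $D\le2t$ and $\rho\le t$.
Since $D\le|t\phi-x|$, we have $\rho\ge|t\phi-x|/2$. Thus $P/\Lambda$ is bounded for $r\le t/2$.
For $r\ge t/2$, put $\xi=1-\theta\cdot\phi$.
Then $D=s+r\xi\ge t\xi/2$ and $|t\phi-x|^2=s^2+2tr\xi\ge t^2\xi$, so that
\[
P/\Lambda\le C\xi^{q-1-(m-1)/2}.
\]
This bound is integrable, because the surface measure is
$\omega_{n-1}\{\xi(2-\xi)\}^{(m-1)/2}d\xi$ on functions of $\xi$.
The quotient $P/\Lambda$ depends only on $s/t$ and $\xi$,
and $D/t\to\xi$, $\rho/t\to1$ as $s/t\to0$ for $\xi>0$.
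Dominated convergence gives (\ref{e1}).
Finally, (\ref{e0}) follows from (\ref{first}), (\ref{basic}) and $\cP[1]\le C\Lambda$.
\qed

\section{A priori estimate and iteration frame}
In this section $p=p_1(n)$, and $\mu$ is as in section 2. The case $\mu\equiv1$ is included.

\begin{lem}
\label{lem:apriori}
Assume that $|F(z)|\le|z|^p\mu(|z|)$ for $|z|\le1$.
There are $c_0,C>0$ such that, if $\e$ is small, $1\le a\le\infty$ and $\Phi(a)\le c_0\e^{-p(p-1)}$, then
\[
|u-\e V|\le C\e^pt^{-m}\qquad\mbox{for}\ 1\le s\le a,\ t<T.
\]
\end{lem}
\pf
Let $T'<T$ and $E=\{1\le s\le a,\ t\le T'\}$.
Suppose that $t^m|u-\e V|\le\e$ in $E$, which is true for $T'=k+1$.
Then $|u|\le C\e t^{-m}\le1/(2t)$ in $E$.
By (\ref{past}), $\mu(|u|)\le\mu(1/s)$ at all points which contribute to $N(F(u))(x,t)$ for $(x,t)\in E$.
For $1\le s\le\min(a,T')$, put
\[
Y(s)=\int_1^s\max\{\tau^{mp}|u(y,\tau)|^p:(y,\tau)\in E,\ \tau-|y|=\beta\}\,d\beta.
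\]
By (\ref{basic}), we have $t^m|u-\e V|\le C\mu(1/s)s^{-q}Y(s)$ in $E$. Since $pq=1$, this yields
\[
Y(s)\le C_1\e^p+C_1\int_1^sY(\beta)^p\Phi'(\beta)d\beta.
\]
If $(2C_1)^pc_0<1$, the continuous function $Y$ cannot reach $2C_1\e^p$.
Hence $t^m|u-\e V|\le C\e^p\le\e/2$ in $E$, and the lemma follows by continuity in $T'$.
\qed

For $F\ge0$ and $a\ge b$, we put
\[
u_a=N(F(u)\chi_{\{s\le a\}})\qquad(t<T).
\]
Then $u\ge u_a\ge0$ for $s>b$, and $u=u_a$ for $b<s\le a$.

\begin{lem}
\label{lem:frame}
Let $F(z)=|z|^p\mu(|z|)$, $a\ge b$, $a_i=4^ia$ and $\Sigma_i=\{2a_i\le s\le4a_i,\ t<T\}$.
Assume that $Z_0>0$ and $\nu_i\ge0$ satisfy, for $i=0,1,2,\dots$,
\begin{align}
u_a\ge Z_0\nu_i\Lambda\quad&\mbox{in}\ \Sigma_i,\label{hypa}\\
\mu(u)\ge\nu_i\quad&\mbox{in}\ \{s\ge2a,\ t\le4a_i,\ t<T\}.\label{hypb}
\end{align}
Then $\sum_{4a_i<T}\nu_i^p\le CZ_0^{1-p}$, where $C$ depends only on $n$.
\end{lem}
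\pf
Define $Z_{i+1}=Z_i+c_1\nu_i^pZ_i^p$, where $c_1=c_1(n)>0$ is specified below. We claim that
\begin{equation}
\label{claim}
u\ge Z_i\nu_i\Lambda+N(F(u)\chi_{\Sigma_i})\qquad\mbox{in}\ \Sigma_i.
\end{equation}
Assume this for all indices $j<i$, and let $(x,t)\in\Sigma_i$.
Since $s\ge8a_j$, Lemma \ref{lem:far} applies to $G=t^{mp}F(u)\chi_{\Sigma_j}$.
We keep only the directions with $x\cdot\phi\le0$.
For them, $\lambda+\beta\le s\le4a_i$ by (\ref{near}), so that
$G\ge\nu_i(Z_j\nu_j)^p/\beta$ for $2a_j\le\beta\le4a_j$ by (\ref{hypb}).
As $P\ge c\Lambda$, we get
\[
N(F(u)\chi_{\Sigma_j})(x,t)\ge c_1\nu_i(Z_j\nu_j)^p\Lambda
\]
with a constant $c_1=c_1(n)$.
The sets $\{s\le a\},\Sigma_0,\dots,\Sigma_i$ are disjoint.
Summing over $j<i$ and adding (\ref{hypa}), we obtain (\ref{claim}).
\par
If $4a_i<T$, then $Q_{a_i}\subset\Sigma_i$.
By (\ref{claim}) and (\ref{hypb}), Lemma \ref{lem:cone} applies
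with $M=Z_i\nu_i(4a_i)^{-m-q}$ and $\nu=\nu_i$.
Since $(m+q)(p-1)=2$, it gives $\nu_i^pZ_i^{p-1}\le C$. Therefore $Z_{i+1}\le CZ_i$ and
\[
Z_i^{1-p}-Z_{i+1}^{1-p}\ge(p-1)Z_{i+1}^{-p}(Z_{i+1}-Z_i)\ge c\nu_i^p.
\]
Summation over $i$ completes the proof.
\qed

\section{Proof of Theorem \ref{thm:crit}}
Here $p=p_1(n)$ and $F(z)=|z|^p$. We put $\delta=\e^{p(p-1)}$ and, for $B=B(\sigma,\theta)\ge0$,
\[
JB(\sigma)=\int_0^\sigma(KB(\sigma'))^pd\sigma'.
\]

\step{[The 1st step] The equation on the sphere.}
The kernel of $K$ is a constant multiple of $|\theta-\phi|^{\gamma-(n-1)}$,
where $\gamma=n-3+2q\in(0,n-1)$.
Hence $K$ is bounded on $C(\Sp)$, and (\ref{ODE}) has a unique maximal solution $A=A_0+JA\ge0$,
which is unbounded if $S_*<\infty$. We have
\[
\max A(\sigma)\le\max A_0+\kappa^p\int_0^\sigma(\max A)^pd\sigma'.
\]
By Jensen's inequality and the symmetry of $K$, the mean value $y$ of $A$ satisfies $y'\ge\kappa^py^p$.
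These two inequalities give (\ref{Sbounds}), and in particular $0<S_*<\infty$.
For radial data, $A_0$ is constant.
\par
Let $A_{j+1}=A_0+JA_j$ for $j\ge0$.
These functions are continuous on $[0,\infty)\times\Sp$, and non-decreasing in $j$ and in $\sigma$.
The next lemma says that the blow-up is complete, a notion due to Baras and Cohen \cite{BC} for heat equations.
Its proof uses the splitting of Riesz potentials by Hedberg \cite{He} and Adams \cite{Ad}.

\begin{lem}
\label{lem:complete}
If $S>S_*$, then $\|A_j(S)\|_{L^1(\Sp)}\to\infty$ as $j\to\infty$.
\end{lem}
\pf
Suppose not. By monotone convergence, $\overline A=\lim A_j$ satisfies $\overline A=A_0+J\overline A$,
and $\overline A(\sigma)\in L^1$ for $\sigma\le S$.
On $[0,S_*)$ we have $A_j\le A$, and hence $\overline A=A$ by Gronwall's inequality.
\par
Fix a cap $\{\phi\in\Sp:|\phi-\theta|\le\rho\}$ with $0<\rho\le2$.
Let $y(\sigma)$ and $y_1(\sigma)$ be the mean values of
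$\overline A(\sigma)$ and $(K\overline A(\sigma))^p$ over it.
Then $y$ is absolutely continuous on $[0,S]$, $y'=y_1$ almost everywhere, and $y_1$ is non-decreasing.
On the cap we have $K\overline A\ge c\rho^\gamma y$, so that $y'\ge c\rho^{\gamma p}y^p$.
Put $h=(S-S_*)/2$. Integration over $[S_*+h,S]$ gives
$y(S_*+h)\le C(h\rho^{\gamma p})^{-1/(p-1)}$. Consequently,
\[
y_1(\sigma)\le h^{-1}y(S_*+h)\le C\rho^{-\gamma p/(p-1)}\qquad(\sigma<S_*),
\]
where $C$ is independent of $\sigma$ and of the cap.
\par
Let $W=KA$ and $M=M(\sigma)=\max W(\sigma)>0$ for $\sigma<S_*$.
Decomposing the sphere into dyadic annuli around $\theta$, we get
\[
K(W^p)(\theta)\le C\sum_{\rho\in2^{\bf Z}}\min\left(\rho^\gamma M^p,\ \rho^{-\gamma/(p-1)}\right)\le CM,
\]
where the sum is split at $\rho^\gamma=M^{1-p}$.
Since $\p_\sigma W=K(W^p)$, Gronwall's inequality shows that $W$ is bounded on $[0,S_*)$.
Then $A$ is bounded too, which is a contradiction.
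\qed

\step{[The 2nd step] Reduction to the sphere.}
Fix $S>0$ and put $a=\exp(S/\delta)$. For $0\le B\in C([0,S]\times\Sp)$, define
\[
w_B(x,t)=\cP[B(\sigma(s))](x,t),\qquad\sigma(s)=\min(\delta\log s,S),\qquad s\ge1.
\]
Then $0\le w_B\le C\Lambda$.
In the rest of this section, $o(1)$ tends to zero as $\e\to0$, uniformly in $(x,t)$.
By dominated convergence,
\begin{equation}
\label{small}
\delta\int_1^a\frac{e_0(\beta)}{\beta}d\beta=\int_0^Se_0(\exp(\sigma/\delta))d\sigma=o(1).
\end{equation}

\begin{lem}
\label{lem:average}
For $s\ge1$, we have $\delta N(w_B^p\chi_{\{1\le s\le a\}})=w_{JB}+o(1)\Lambda$.
\end{lem}
\pf
Fix $R\ge8$ and a point $(x,t)$, and let $a'=\min\{a,\max(1,s/R)\}$.
Then $a'\le\min(a,s)\le Ra'$.
By (\ref{basic}), the points $(y,\tau)$ with $\tau-|y|>a'$
contribute at most $C\Lambda\delta\log R$ to the left-hand side. Also
\[
|JB(\sigma(s))-JB(\delta\log a')|\le C\delta\log R.
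\]
If $a'=1$, nothing else remains.
Otherwise $s\ge Ra'$, and we apply Lemma \ref{lem:far} to the part of the source with $1\le\tau-|y|\le a'$.
At the points $(\lambda\phi,\lambda+\beta)$ in that lemma we have $\lambda\ge s/4\ge R\beta/4$.
Hence (\ref{e1}) gives
\[
(\lambda+\beta)^{mp}w_B^p=\beta^{-1}\left\{(KB)(\delta\log\beta,\phi)^p+O(e_1(R))\right\}.
\]
Thus this part contributes
\[
\exp(O(1/R))\left\{\cP[JB(\delta\log a')]+O(e_1(R))\Lambda\right\}.
\]
The total error is at most $C\{\delta\log R+R^{-1}+e_1(R)\}\Lambda$,
where $C$ depends only on $n$, $S$ and $B$.
We let $\delta\to0$ and then $R\to\infty$.
\qed

\step{[The 3rd step] Lower bound.}
Let $0<S<S_*$ and $w=w_A\chi_{\{1\le s\le a\}}$. Write $u=\e V+\e^pU$, so that
\[
U=N(|V+\e^{p-1}U|^p).
\]
Since
$|V+\e^{p-1}w|^p=|V|^p+\delta w^p+O(\e^{p-1})t^{-mp}\chi_{\{1\le s\le b\}}$
and $A=A_0+JA$, it follows from (\ref{basic}), (\ref{e0}) and Lemma \ref{lem:average} that
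\begin{equation}
\label{residual}
\left|N(|V+\e^{p-1}w|^p)-w\right|\le(e_0(s)+o(1))\Lambda\qquad(1\le s\le a).
\end{equation}
Let $T'<T$. For $1\le\beta\le\min(a,T')$, let $d(\beta)$ be the maximum of $|U-w|/\Lambda$
on $\{s=\beta,\ t\le T'\}$. For $1\le s\le a$ and $t\le T'$, the mean value theorem gives
\[
\left||V+\e^{p-1}U|^p-|V+\e^{p-1}w|^p\right|\le Ct^{-mp}\psi_\e(s)(1+d(s))^{p-1}d(s),
\]
where $\psi_\e(s)=\e^{p-1}\chi_{\{s\le b\}}+\delta/s$.
Therefore (\ref{basic}) and (\ref{residual}) yield
\[
d(s)\le e_0(s)+o(1)+X(s),\qquad X(s)=C\int_1^s(1+d(\beta))^{p-1}d(\beta)\psi_\e(\beta)\,d\beta.
\]
We have $\int_1^a\psi_\e\,d\beta\le S+1$, and $\int_1^ae_0\psi_\e\,d\beta=o(1)$ by (\ref{small}).
As long as $X\le1$, the function $d$ is uniformly bounded, and so
\[
X(s)\le o(1)+C\int_1^sX(\beta)\psi_\e(\beta)\,d\beta.
\]
Gronwall's inequality gives $X=o(1)$, independently of $T'$.
Since $X$ is continuous and $X(1)=0$, the condition $X\le1$ holds throughout if $\e$ is small.
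Hence $u$ is bounded in $\{s\le a,\ t<T\}$.
If $T\le a$, this contradicts Proposition \ref{prop:local}.
Thus $\delta\log T>S$ for small $\e$, and $\liminf\delta\log T\ge S_*$.

\step{[The 4th step] Upper bound.}
Now let $S>S_*$. We claim that, for each fixed $j$,
\begin{equation}
\label{below}
\e^{-p}u_a\ge w_{A_j}-(e_0(s)+o(1))\Lambda\qquad(s\ge1,\ t<T).
\end{equation}
By Lemma \ref{lem:apriori} with $\mu\equiv1$, we have
$\e^{-p}|u|^p=|V|^p+O(\e^{p-1})t^{-mp}$ for $1\le s\le b$. Hence, by (\ref{basic}) and (\ref{e0}),
\begin{equation}
\label{strip}
\e^{-p}N(|u|^p\chi_{\{s\le b\}})\ge\cP[A_0]-(e_0(s)+o(1))\Lambda.
\end{equation}
This proves (\ref{below}) for $j=0$. Assume (\ref{below}) for some $j$.
For $b<s\le a$ we have $u=u_a\ge0$, and convexity gives
\[
\e^{-p}u^p=\delta(\e^{-p}u_a)^p\ge\delta w_{A_j}^p-C_j\delta\,(e_0(s)+o(1))\,t^{-mp}s^{-1}.
\]
We apply $N$ and use Lemma \ref{lem:average}, (\ref{basic}) and (\ref{small}).
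The region $1\le s\le b$ contributes only $O(\delta)\Lambda$ in Lemma \ref{lem:average}, so that
\[
\e^{-p}N(u^p\chi_{\{b<s\le a\}})\ge w_{JA_j}-o(1)\Lambda.
\]
Adding (\ref{strip}), we obtain (\ref{below}) for $j+1$.
\par
For $s\ge2a$ we have $\sigma(s)=S$ and $e_0(s)=o(1)$.
Since $P\ge c\Lambda$, (\ref{below}) implies that, for small $\e$,
\[
u_a\ge c\e^p\|A_j(S)\|_{L^1}\Lambda\qquad(s\ge2a,\ t<T),
\]
where $c$ depends only on $n$.
Lemma \ref{lem:frame} with $\mu\equiv1$ and $\nu_i=1$ shows that
the number of $i\ge0$ with $4^{i+1}a<T$ is at most $C\delta^{-1}\|A_j(S)\|_{L^1}^{1-p}$. Hence
\[
\limsup_{\e\to+0}\delta\log T\le S+C\|A_j(S)\|_{L^1}^{1-p},
\]
where $C$ depends only on $n$.
We let $j\to\infty$, using Lemma \ref{lem:complete}, and then $S\to S_*$.
Since $T=\wh T(\e)+k+1$, Theorem \ref{thm:crit} is proved.
\qed

\section{Proof of Theorem \ref{thm:sub}}
Let $1<p<p_1(n)$, so that $q<1/p$. Put $L=\e^{-2p(p-1)/\zeta}$, $T_\e=T/L$ and
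\[
v_\e(x,t)=L^{2/(p-1)}u(Lx,Lt),\qquad V_\e(x,t)=L^{m+1/p}V(Lx,Lt).
\]
By (\ref{exponents}), $\e L^{2/(p-1)}=L^{m+1/p}$. Hence
\[
v_\e=V_\e+N(|v_\e|^p)\quad(t<T_\e),\qquad|V_\e|\le CL^{1/p}t^{-m}\chi_{\{s\le b/L\}}.
\]
We have to show that $T_\e\to T_*$.

\step{[The 1st step] Convergence near the light cone.}
Fix $T_1>0$ and $\max(q,0)<\ell'<\ell<1/p$.
We work in $\Gamma\cap\{t\le T_1\}$ with the norm $\|w\|=\sup t^ms^\ell|w|$.
Since $t^{-mp}\le Ct^{-m-1-\ell}$ there, Lemma \ref{lem:basic} gives
\begin{equation}
\label{subbasic}
N(t^{-mp}\psi(s))\le Ct^{-m}s^{-\ell}\int_0^s\psi(\beta)d\beta,
\end{equation}
and the same holds with $\ell'$.
In particular, $N(|V_\e|^p)\le Ct^{-m}s^{-\ell'}$.
By (\ref{first}) and homogeneity,
\[
N(|V_\e|^p)(x,t)=L^{m+q}N(|V|^p)(Lx,Lt)\to\cP[A_0](x,t)
\]
uniformly on compact subsets of $\Gamma$. Since $\ell'<\ell$, these two facts imply
\begin{equation}
\label{conv}
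\|\cP[A_0]\|<\infty,\qquad\|N(|V_\e|^p)-\cP[A_0]\|\to0.
\end{equation}
\par
Let $M=\|\cP[A_0]\|+2$, $\chi_\eta=\chi_{\{0<s\le\eta\}}$, and
\[
\Psi_0(w)=\cP[A_0]+N(|w|^p\chi_\eta),\qquad\Psi_\e(w)=N(|V_\e+w|^p\chi_\eta).
\]
By (\ref{subbasic}) and $p\ell<1$, we can fix $\eta\in(0,T_1)$ so small that
\[
\|\Psi_0(w)\|\le M-1,\qquad\|\Psi_0(w)-\Psi_0(\wt w)\|\le\tfrac12\|w-\wt w\|
\qquad\mbox{if}\ \|w\|,\|\wt w\|\le M.
\]
Let $\e$ be so small that $b/L<\eta$. For $\|w\|\le M$, we have
\[
\big||V_\e+w|^p-|V_\e|^p-|w|^p\big|\le Ct^{-mp}\left(L^{1-1/p}s^{-\ell}+s^{-p\ell}\right)\chi_{\{s\le b/L\}}.
\]
The $s$-integral of the factor following $t^{-mp}$ is $O(L^{\ell-1/p})$.
Together with (\ref{conv}), this shows that $\|\Psi_\e(w)-\Psi_0(w)\|\to0$ uniformly for $\|w\|\le M$.
All these bounds remain true, with the same constants, when the norm is restricted to $t\le T'$ with $T'\le T_1$.
\par
Let $h$ be the fixed point of $\Psi_0$ in the ball $\|w\|\le M$.
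By (\ref{past}), the iterates $\Psi_0^j(0)$ agree with $v_j$ for $s\le\eta$. Thus
\begin{equation}
\label{vstrip}
v=h\le Mt^{-m}s^{-\ell}\quad(s\le\eta),\qquad h=\cP[A_0]+N(v^p\chi_\eta).
\end{equation}
Similarly, $h_\e=N(|v_\e|^p\chi_\eta)$ equals $v_\e-V_\e$ for $s\le\eta$, and $h_\e=\Psi_\e(h_\e\chi_\eta)$.
Let $T'<T_\e$ and $T'\le T_1$.
The norm of $h_\e\chi_\eta$ on $\{t\le T'\}$ is continuous in $T'$,
because $v_\e-V_\e$ is continuous and vanishes for $s<1/L$. It is zero for small $T'$.
Whenever it is at most $M$, the norm of $h_\e$ on $\{t\le T'\}$ is at most $M-1/2$, provided $\e$ is small.
Hence this bound holds for all such $T'$, and the contraction property gives
\begin{equation}
\label{hconv}
\|(h_\e-h)\chi_{\{t<T_\e\}}\|\to0.
\end{equation}
\par
By (\ref{vstrip}), $T_*\ge\eta>0$.
If $4l<T_*$, then $v\ge cl^{-m-q}+N(v^p\chi_{Q_l})$ in $Q_l$ by the homogeneity of $\cP[A_0]$,
and Lemma \ref{lem:cone} gives $l^{\zeta/2}\le C$. Therefore $T_*<\infty$.

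\step{[The 2nd step] Comparison argument.}
For $\alpha>0$, let $v^\alpha$ be the minimal solution of (\ref{limit}) with $\alpha A_0$ in place of $A_0$,
and let $v^\alpha_j$ be its iterates.
With $l=\alpha^{2(p-1)/\zeta}$, homogeneity gives $v^\alpha(x,t)=l^{2/(p-1)}v(lx,lt)$.
Hence its blow-up time is $T_*^\alpha=\alpha^{-2(p-1)/\zeta}T_*$.
By induction on $j$, we have $v^\alpha\le\alpha v$ for $\alpha<1$ and $v^\alpha\ge\alpha v$ for $\alpha>1$.
\par
We apply the first step with $T_1=2T_*$, and take $\alpha_-<1<\alpha_+$ with $T_*^{\alpha_-}<T_1$.
Let $E=\{s>\eta,\ t\le T_1,\ t<T_\e\}$.
In $E$ we have $h\ge\cP[A_0]\ge c>0$.
Thus (\ref{hconv}) gives $\alpha_-h\le h_\e\le\alpha_+h$ in $E$ for small $\e$.
Using (\ref{vstrip}), we obtain in $E$
\begin{align*}
v_\e&=h_\e+N(v_\e^p\chi_E),\\
v^{\alpha_+}&\ge h_\e+N((v^{\alpha_+})^p\chi_E),\\
v^{\alpha_-}_{j+1}&\le h_\e+N((v_j^{\alpha_-})^p\chi_E).
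\end{align*}
Lemma \ref{lem:comp}, applied in $E\cap\{t\le T'\}$ for $T'<T_\e$, and induction on $j$ show that
\[
v^{\alpha_-}\le v_\e\le v^{\alpha_+}\qquad\mbox{in}\ E.
\]
If $T_\e<T_*^{\alpha_+}$, then $v_\e$ is bounded in $E$.
It is also bounded for $1/L\le s\le\eta$ by the first step. This contradicts Proposition \ref{prop:local}.
If $T_\e>T_*^{\alpha_-}$, then the first inequality, $v^{\alpha_-}\le v$ and (\ref{vstrip})
show that $v^{\alpha_-}$ is locally bounded in $\Gamma\cap\{t<\min(T_\e,T_1)\}$.
This contradicts the definition of $T_*^{\alpha_-}$.
Therefore $T_*^{\alpha_+}\le T_\e\le T_*^{\alpha_-}$ for small $\e$.
Letting $\alpha_\pm\to1$, we complete the proof.
\qed

\section{Proofs of Theorems \ref{thm:dini} and \ref{thm:all}}
Let $I\subset(0,\infty)$ be a bounded open interval, $\Theta\subset\Sp$ an open set, both non-empty,
and let $\lambda_0,\eta>0$. Both blow-up results start from an estimate of the form
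\begin{equation}
\label{seed}
|u(\lambda\phi,\lambda+\beta)|\ge\eta(\lambda+\beta)^{-m}
\quad\mbox{for}\ \beta\in I,\ \phi\in\Theta,\ \lambda_0\le\lambda<T-\beta.
\end{equation}

\begin{lem}
\label{lem:seed}
Let $p=p_1(n)$ and $F(z)=|z|^p\mu(|z|)$.
There are $\eta_0,C>0$, depending only on $n,k,\mu,I,\Theta$ and $\lambda_0$,
such that (\ref{seed}) with $\eta\le\eta_0$ implies $\Phi(T)\le C\eta^{-p(p-1)}$.
\end{lem}
\pf
Put $a=1/\eta$, which we may assume to be large. In particular, $a\ge\max(b,\sup I,2\lambda_0)$.
Choose $\xi_0\in(0,1]$ so that the caps $\{\phi:1-\theta\cdot\phi<\xi_0\}$ have at most half the area of $\Theta$.
In Lemma \ref{lem:far}, we keep only $\beta\in I$ and those $\phi\in\Theta$ to which (\ref{near}) applies.
Since $P\ge c\Lambda$, we get
\begin{equation}
\label{seed2}
u\ge u_a\ge c\eta^p\mu\left(\eta(\xi_0/s)^m\right)\Lambda\qquad(s\ge2a,\ t<T).
\end{equation}
Let $a_i=4^ia$, $\alpha=p+m+q+2$, and
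\[
\nu_i=\left\{
\begin{array}{ll}
\mu(a_i^{-\alpha}) & \mbox{if}\ \mu(a_i^{-\alpha})\ge1/a_i,\\
0 & \mbox{otherwise}.
\end{array}
\right.
\]
Since $\eta\ge1/a_i$ and $a$ is large, we have $\eta(\xi_0/s)^m\ge a_i^{-\alpha}$ for $s\le4a_i$.
Hence (\ref{hypa}) holds with $Z_0=c\eta^p$.
If $\nu_i>0$, then (\ref{seed2}) gives
\[
u\ge ca_i^{-p-1}(4a_i)^{-m-q}\ge a_i^{-\alpha}\qquad(s\ge2a,\ t\le4a_i,\ t<T),
\]
so that (\ref{hypb}) holds. It is trivial if $\nu_i=0$. By Lemma \ref{lem:frame},
\[
\sum_{4a_i<T}\mu(a_i^{-\alpha})^p\le\sum_{4a_i<T}(\nu_i^p+a_i^{-p})\le C\eta^{-p(p-1)}.
\]
The intervals $[4a_i,16a_i]$ with $4a_i<T$ cover $[4a,T)$. Since $\mu$ is monotone,
\[
\Phi(T)\le\Phi(T^\alpha)=\alpha\int_1^T\mu(t^{-\alpha})^p\frac{dt}t
\le C\log(4a)+C\sum_{4a_i<T}\mu(a_i^{-\alpha})^p,
\]
and the lemma follows.
\qed

\noindent{\bf Proof of Theorem \ref{thm:dini}.}
If $\Phi(T)\le c_0\e^{-p(p-1)}$ and $\e$ is small,
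Lemma \ref{lem:apriori} with $a=T$ shows that $u$ is bounded, so that $T=\infty$.
This proves the global existence for $\Phi(\infty)<\infty$,
and the bound $\Phi(T)>c_0\e^{-p(p-1)}$ for $\Phi(\infty)=\infty$.
\par
Next, $u=\e V+O(\e^p)t^{-m}$ for $1\le s\le b$ by Lemma \ref{lem:apriori}.
Since $V_\infty\not\equiv0$, Lemma \ref{lem:V} gives (\ref{seed}) with $\eta=c\e$
and with $I,\Theta,\lambda_0$ independent of $\e$.
Lemma \ref{lem:seed} yields $\Phi(T)\le C\e^{-p(p-1)}$.
Finally, the lower bound implies $T\to\infty$ as $\e\to0$, so that
$0\le\Phi(T)-\Phi(\wh T(\e))\le\mu(1)^p\log(T/\wh T(\e))\to0$ in the case $\Phi(\infty)=\infty$.
\qed

\noindent{\bf Proof of Theorem \ref{thm:all}.}
In all cases $F(z)>0$ for $z\ne0$, and the critical power corresponds to $\mu\equiv1$.
Fix $\e>0$ and suppose that $T=\infty$. In this proof, constants may depend on $u$.
As in John \cite{J79}, we first show that $u$ has compact support in space-time.

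\step{[The 1st step] $u$ vanishes for $t+r>b$.}
Otherwise there are $(y_0,\tau_0)$ and $\rho_0>0$ such that $\beta_0=\tau_0+|y_0|>b$ and
$F(u(y,\tau))\ge c$ for $|y-y_0|\le\rho_0$, $|\tau-\tau_0|\le3\rho_0$.
Choose $\phi_0\in\Sp$ with $y_0\cdot\phi_0=-|y_0|$.
For $(x,t)=(\lambda\phi,\lambda+\beta)$ and $|y-y_0|\le\rho_0$, we have
\[
t-|x-y|=\beta+y\cdot\phi+O(1/\lambda).
\]
This differs from $\tau_0$ by at most $3\rho_0$
if $(\beta,\phi)$ is close to $(\beta_0,\phi_0)$ and $\lambda$ is large.
At such points $V=0$, and (\ref{retarded}) gives (\ref{seed}) for all small $\eta$.
\par
If $F(z)=|z|^{p_1(n)}\mu(|z|)$, Lemma \ref{lem:seed} contradicts $\Phi(\infty)=\infty$.
If $F(z)=|z|^p$ with $p<p_1(n)$, fix a large $a$.
Lemma \ref{lem:far} gives $u_a\ge c\cP[\chi_\Theta]\ge cl^{-m-q}$ in $Q_l$ for all $l\ge a$.
Since $u\ge u_a+N(u^p\chi_{Q_l})$ in $Q_l$,
Lemma \ref{lem:cone} gives $l^{\zeta/2}\le C$ for all $l\ge a$, which is impossible.

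\step{[The 2nd step] $u$ vanishes identically.}
We return to the original time, in which $u=0$ for $t+r>k$.
If $n=3$, then $u_{tt}-\Delta u=F(u)$ for $t>0$ in the sense of distributions.
The function $\wt u(x,t)=u(x,k+1-t)$ solves the same equation for $0\le t<k+1$ and vanishes near $t=0$.
Hence $\wt u=N(F(\wt u))$, and $\wt u=0$ by uniqueness.
\par
Let $n\ge4$ and $G=F(u)$. The spherical mean $M_t\varphi$ of radius $t$ of a function $\varphi$ satisfies
\[
\int M_t\varphi\,dx=\int\varphi\,dy,\qquad\int|x|^2M_t\varphi\,dx=\int(|y|^2+t^2)\varphi\,dy.
\]
For $t>k$, (\ref{IE}) reads
\[
0=\e\left(1+\frac{t\p_t}m\right)M_tf+\e tM_tg+\frac1m\int_0^k(t-\tau)M_{t-\tau}G(\cdot,\tau)d\tau.
\]
Integrating this against $1$ and $|x|^2$, we obtain two polynomials in $t$ which vanish identically.
The constant term of the first one and the coefficient of $t^2$ in the second one give
\[
\e\int f\,dy=\frac1m\iint\tau G\,dyd\tau,\qquad
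\left(1+\frac2m\right)\e\int f\,dy=\frac3m\iint\tau G\,dyd\tau.
\]
Since $m\ge2$, we get $\iint\tau G\,dyd\tau=0$. As $G\ge0$, it follows that $G=0$ and $u=0$.
\par
In both cases (\ref{IE}) gives $V=0$, which contradicts Lemma \ref{lem:V}.
The proof is complete.
\qed

\end{document}
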